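\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bV{\mathbb{V}}
\newcommand\bJ{\mathbb{J}}
\newcommand\E{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frz{\mathfrak{z}}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
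\newcommand\ep{{(\varepsilon)}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The innovation problem with measurable coefficients]{On the innovation problem for partially observed jump diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a partially observed jump diffusion with correlated Wiener and Poisson noises and a nondegenerate signal. The drifts are only bounded and measurable, and no coefficient is assumed to be continuous in the observation. We prove that, after an arbitrarily small predictable rotation, the innovation process generates the observation filtration together with the initial observation and the observed jumps. The rotation cannot be omitted. We also characterise, for every bounded observation drift, when such a rotation exists. Finally, we construct a degenerate diffusion model with bounded smooth coefficients whose observation filtration is not generated by any Wiener process.
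\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(X_t,Y_t)_{t\in[0,T]}$ be an $\bR^{d+d'}$-valued adapted cadlag process on a complete filtered probability space $(\Omega,\cF,(\cF_t),P)$, such that
\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&\quad+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt).
\end{split}
\end{equation}
Here $(W,V)$ is an $\cF_t$-Wiener process in $\bR^{d_1+d'}$, and $N_0,N_1$ are independent $\cF_t$-Poisson measures with compensated versions $\tilde N_0,\tilde N_1$. Their characteristic measures $\nu_0$ and $\nu_1$ are $\sigma$-finite measures on a separable measurable space $\frZ_0$ and on $\frZ_1=\bR^{d'}\setminus\{0\}$, respectively. The coefficients are measurable. Only $Y$ is observed.

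Germ and Gy\"ongy \cite{GG} derived the filtering equations for this model. The equation for the conditional distribution of $X_t$ is driven by $N_1$ and by the \emph{innovation process}
\begin{equation}\label{innovation}
\bar V_t=V_t+\int_0^t\big(B(s,Z_s)-\hat B_s\big)\,ds,
\qquad \hat B_s=\E\big(B(s,Z_s)\,|\,\cF^Y_s\big),
\end{equation}
which is an $\cF^Y_t$-Wiener process. The idea of the innovation approach to filtering \cite{FK} is to turn the observation into white noise by a transformation which is causal and has a causal inverse. For \eqref{system} this means finding an $\cF^Y_t$-Wiener process $\beta$ such that
\begin{equation}\label{goal}
\cF^Y_t=\sigma(Y_0)\vee\cF^\beta_t\vee\cF^{N_1}_t\quad\text{for all }t\in[0,T].
\end{equation}
The innovation conjecture asserts that $\beta=\bar V$ will do. For \eqref{system} it is posed in \cite[Remark 2.2]{GG}, under Lipschitz conditions.

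For models without jumps the conjecture was proved by Clark \cite{C} and by Allinger and Mitter \cite{AM} when the drift of $Y$ is independent of $V$. Krylov \cite{K79} and Heunis and Lucic \cite{HL} proved it for diffusion models in which the signal depends on the observation; see also \cite{Ch}. \"Ust\"unel \cite{U} reformulated it as an entropy identity. As far as we know, the positive results for diffusion models with feedback all need at least Lipschitz continuity of the coefficients in the observation. This excludes, for instance, systems with switching output feedback.

In the other direction, Tsirelson's equation \cite{T75} shows that the conjecture fails for some bounded path dependent drifts; see Bene\v s \cite{Be}. \'Emery and Schachermayer \cite{ES1} found that the filtration in this example is nevertheless generated by another Wiener process. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} constructed a law equivalent to the Wiener measure whose filtration is not generated by any Wiener process; see the survey \cite{T98}. Tsirelson \cite{T97} introduced a coupling property, cosiness, as a necessary condition for a filtration to be Brownian. \'Emery \cite{E} obtained a necessary and sufficient coupling condition for filtrations already known to be Brownian after each positive time. For the model \eqref{system} that hypothesis is as hard as the problem itself.

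In this paper we prove \eqref{goal} without any regularity in the observation. Our main result, Theorem \ref{main}, covers nondegenerate signals with bounded measurable $b$ and $B$, and with $\sigma,\rho,\eta,\xi$ Lipschitz in $x$ and only measurable in $(t,y)$. It also covers arbitrary autonomous signals observed through a bounded measurable $B(t,x,y)$. The generating process is $\beta=\int O\,d\bar V$, where $O$ is a predictable process of orthogonal matrices, as close to the identity in mean square as we wish. Two examples delimit this result. First, $\bar V$ itself may fail to generate the observations under these assumptions, even when the signal is a Wiener process. Second, for a degenerate signal with feedback there may be no generating Wiener process at all, even when the coefficients are bounded and smooth. We know of no earlier example of the phenomenon of \cite{DFST} with a bounded drift, or arising from a diffusion model. Whether one can take $O=I$ under global Lipschitz conditions is not studied here.

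The proof has two parts. We first show that for observation processes cosiness is not only necessary but also sufficient for \eqref{goal}. We use a category argument in a space of joint laws, a method which comes from ergodic theory \cite{BR}, and we extend a density theorem of \'Emery \cite{E}; see also \cite{CL}. Then we prove cosiness by coupling two filters. The noises of the two observations are almost the same when the observations almost agree, and are independent in the radial direction otherwise. This is a variant of sticky coupling, as in \cite{EZ}. While the observations differ, the filters separate, and this in turn pushes the observations apart. We control this loop by a logarithmic functional, in the spirit of \cite{CDL}, which contains the $H^{-1}$-distance between the two unnormalised densities.

The results are formulated in Section \ref{sec main}, and Section \ref{sec prelim} contains preliminaries on joint laws. The cosiness criterion is proved in Section \ref{sec criterion}. The coupling is constructed in Section \ref{sec coupling} and applied to \eqref{system} in Section \ref{sec proof}. The examples are given in Section \ref{sec examples}.

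We finish with some notation. For a process or random measure $U$ we write $\cF^U_t$ for its completed natural filtration. Auxiliary filtrations are augmented in the usual way. A \emph{step process} is constant on the intervals $(t_i,t_{i+1}]$ of a deterministic partition, with a value known at time $t_i$. We write $I$ for the identity matrix and $C^*$ for the transpose of $C$. The norm and inner product of $L_2=L_2(\bR^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $H^k$ are the corresponding Sobolev spaces. Repeated indices are summed. The letter $N$ without an index denotes a constant which may change from line to line.

\section{Formulation of the main results}\label{sec main}

We fix constants $K>0$ and $\kappa\in(0,1]$. The first assumption is in force throughout.

\begin{assumption}\label{A0}
We have $|B|\le K$ and $\int_{\frZ_1}|\frz|^2\,\nu_1(d\frz)\le K$.
\end{assumption}

Let $(\frZ,\nu)$ be the disjoint union of $(\frZ_0,\nu_0)$ and $(\frZ_1,\nu_1)$. Set $\zeta=\eta$ on $\frZ_0$ and $\zeta=\xi$ on $\frZ_1$.

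\begin{assumption}\label{A1}
(i) We have $|b|+|\sigma|+|\rho|\le K$ and $\sigma\sigma^*\ge\kappa I$. For each $(t,y)$ the functions $\sigma$ and $\rho$ are Lipschitz in $x$ with constant $K$.

(ii) There is a function $\bar\zeta\in L_2(\frZ,\nu)$ with $0\le\bar\zeta\le K$ such that, for each $(t,y,\frz)$, the function $\zeta(x)=\zeta(t,x,y,\frz)$ satisfies
$$
|\zeta(x)|\le\bar\zeta(\frz),\qquad |\zeta(x)-\zeta(x')|\le\bar\zeta(\frz)|x-x'|,
$$
$$
|x+\zeta(x)-x'-\zeta(x')|\ge\kappa|x-x'|\qquad\text{for all }x,x'\in\bR^d.
$$

(iii) The conditional distribution of $X_0$ given $Y_0$ has a density $\pi_0$, and for some $\alpha>d/2$ we have $\int(1+|x|^2)^{\alpha}\pi_0^2\,dx<\infty$ almost surely.
\end{assumption}

\begin{assumption}\label{A2}
The signal $X$ is adapted to the filtration generated by $Z_0$, $W$, $N_0$ and $N_1$.
\end{assumption}

Assumption \ref{A2} holds, for example, if $\rho=0$, the other coefficients of the first equation in \eqref{system} do not depend on $y$, and pathwise uniqueness holds for that equation. It puts no restriction on $B(t,x,y)$ or on the initial distribution.

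\begin{theorem}\label{main}
Let Assumption \ref{A0} and one of Assumptions \ref{A1} and \ref{A2} hold. Then for every $\ve>0$ there is an $\cF^Y_t$-predictable process $O$ of orthogonal $d'\times d'$ matrices such that
$$
\E\int_0^T|O_t-I|^2\,dt<\ve
$$
and the Wiener process $\beta_t=\int_0^tO_s\,d\bar V_s$ satisfies \eqref{goal}.
\end{theorem}

\begin{remark}
Thus the observation and the filter are nonanticipating functionals of $Y_0$, $\beta$ and $N_1$. These are independent under the original measure $P$, and they are in turn nonanticipating functionals of the observation. If $d'=1$, then $O$ is just a predictable sign.
\end{remark}

\begin{remark}
The theorem applies to any weak solution of \eqref{system}. Under Assumptions \ref{A0} and \ref{A1} weak solutions exist. Indeed, for $b=0$ and $B=0$ the process $Y$ is explicit and the equation for $X$ has random Lipschitz coefficients, and the drifts can then be added by Girsanov's theorem.
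\end{remark}

To state the criterion behind Theorem \ref{main}, we write $Y=H+\tilde V$, where
$$
H_t=Y_0+\int_0^t\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds),\qquad
\tilde V_t=V_t+\int_0^tB(s,Z_s)\,ds.
$$
Since $N_1$ is the jump measure of $Y$, we have $\cF^H_t=\sigma(Y_0)\vee\cF^{N_1}_t$ and $\cF^Y_t=\cF^H_t\vee\cF^{\tilde V}_t$; see \cite[Lemma 4.2]{GG}. We therefore identify $Y$ with the element $(\tilde V,H)$ of the Polish space $C([0,T];\bR^{d'})\times D([0,T];\bR^{d'})$. We choose $\hat B_t=\hat B_t(Y)$ as a predictable functional on this space, bounded by $K$.

\begin{definition}\label{def copy}
An adapted process $Y'=(\tilde V',H')$ on a probability space with a filtration $(\cG_t)$ is a \emph{copy} of the observation if $H'$ has the law of $H$, its jump measure is a $\cG_t$-Poisson measure, and
$$
\bar V'_t=\tilde V'_t-\int_0^t\hat B_s(Y')\,ds
$$
is a $\cG_t$-Wiener process. The observation is \emph{cosy} if for every $\delta>0$ there are a constant $\varrho<1$ and two copies $Y,Y'$ with respect to one filtration, such that $H=H'$, the matrix $d\langle\bar V',\bar V\rangle_t/dt$ has operator norm at most $\varrho$, and
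$$
P\big(\sup\nolimits_{t\le T}|Y_t-Y'_t|>\delta\big)<\delta .
$$
\end{definition}

This is Tsirelson's notion \cite{T97}, adapted so that the two copies share their initial value and their jumps.

\begin{theorem}\label{criterion}
Under Assumption \ref{A0} the following are equivalent.
\begin{enumerate}
\item[(i)] Some $d'$-dimensional $\cF^Y_t$-Wiener process $\beta$ satisfies \eqref{goal}.
\item[(ii)] The observation is cosy.
\item[(iii)] The conclusion of Theorem \ref{main} holds.
\end{enumerate}
\end{theorem}

In the next two theorems there are no jumps, $T=1$ and $Y_0=0$. In both of them the system has a unique strong solution.

\begin{theorem}\label{rotation}
There are a bounded Borel function $B:[0,1]\times\bR\times\bR^3\to\bR^3$ and a law of $X_0$ such that the system
$$
dX_t=dW_t,\qquad dY_t=B(t,X_t,Y_t)\,dt+dV_t
$$
satisfies both Assumptions \ref{A1} and \ref{A2}, but $Y$ is not adapted to $(\cF^{\bar V}_t)$.
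\end{theorem}

\begin{theorem}\label{none}
There are bounded infinitely differentiable functions $b$ and $B$, and an $\bR^3$-valued $X_0$ with finite moments of all orders, such that for the system
$$
dX_t=b(t,X_t,Y_t)\,dt,\qquad dY_t=B(t,X_t)\,dt+dV_t,\qquad d'=1,
$$
the filtration $(\cF^Y_t)$ is not generated by any Wiener process. Moreover, there is no copy of $Y$ with respect to the natural filtration of a Wiener process of any dimension.
\end{theorem}

\section{Preliminaries}\label{sec prelim}

Let $dQ=\gamma_T\,dP$, where
$$
\gamma_t=\exp\Big(-\int_0^tB(s,Z_s)\,dV_s-\tfrac12\int_0^t|B(s,Z_s)|^2\,ds\Big).
$$
Under $Q$ the process $(W,\tilde V)$ is a Wiener process, and $Z_0,W,\tilde V,N_0,N_1$ are independent. Here and below we use that a $\cG_t$-Wiener process and a $\cG_t$-Poisson measure are independent, and that their increments after time $t$ are jointly independent of $\cG_t$ \cite[Theorem II.6.3]{IW}. Set
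$$
\Lambda_t=\exp\Big(\int_0^t\hat B_s\,d\tilde V_s-\tfrac12\int_0^t|\hat B_s|^2\,ds\Big).
$$

\begin{lemma}\label{copies}
Let $Y$ be a copy with respect to a filtration $(\cG_t)$.
\begin{enumerate}
\item[(i)] The law of $Y$ has density $\Lambda_T$ with respect to the $Q$-law of the observation. In particular, all copies have the law of the observation.
\item[(ii)] Every square integrable $\cF^Y_t$-martingale is the sum of its initial value and of stochastic integrals against $\bar V$ and $\tilde N_1$.
\item[(iii)] If $(\bar V,W')$ is a $\cG_t$-Wiener process, then $W'$ is independent of $Y$, and $\E(G|Y,W')$ is $\cF^{Y,W'}_t$-measurable for every integrable $\cG_t$-measurable $G$. The latter also holds with $W'$ omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the measure with density $\Lambda_T^{-1}$ the process $\tilde V$ is a Wiener process independent of $H$, and the law of $H$ is unchanged. This gives (i), since the observation is a copy with respect to $(\cF^Y_t)$. The representation property holds for a L\'evy process in its own filtration, and it is preserved by an equivalent change of measure \cite[Theorems III.4.34 and III.5.24]{JS}. This gives (ii).

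For bounded Borel $f$ and $h$ let $M_t=\E(f(Y)|\cF^Y_t)$ and $M'_t=\E(h(W')|\cF^{W'}_t)$. Their integral representations show that they are $\cG_t$-martingales with zero bracket. Hence $\E(f(Y)h(W')|\cG_t)=M_tM'_t$. For $t=0$ this yields the independence. For general $t$ it shows that $\E(Gf(Y)h(W'))$ does not change if $G$ is replaced by $\E(G|\cF^{Y,W'}_t)$.
\end{proof}

\begin{lemma}\label{lusin}
Let $F$ be a Borel map between Polish spaces, and let $m$ be a probability measure on its domain.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $r>0$ such that any two random elements $U,U'$ with law $m$ satisfy
$$
P\big(\operatorname{dist}(U,U')\le r,\ \operatorname{dist}(F(U),F(U'))>\delta\big)<\delta.
$$
\item[(ii)] If $(U_n,G_n)\to(U,G)$ in law and each $U_n$ has law $m$, then $(F(U_n),G_n)\to(F(U),G)$ in law.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lusin's theorem $F$ is uniformly continuous on a compact set of measure close to one, which gives (i). For (ii), test with $f(F(U_n))h(G_n)$, where $f$ and $h$ are bounded and continuous, and approximate $f\circ F$ in $L_1(m)$ by bounded continuous functions.
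\end{proof}

Let $\bJ$ be the set of laws of pairs $(Y,\beta)$, where $Y$ is a copy and $\beta$ is a $d'$-dimensional Wiener process with respect to the same filtration. We equip it with the topology of weak convergence. Let $\bJ_0\subset\bJ$ consist of the laws of the pairs $(Y,\int O\,d\bar V)$, where $O$ is an $\cF^Y_t$-step process of orthogonal matrices.

\begin{lemma}\label{dense}
The space $\bJ$ is Polish, and $\bJ_0$ is dense in it.
\end{lemma}

\begin{proof}
On the laws which have the same two marginals as the elements of $\bJ$, the functional $\E f(Y)h(\beta)$ is continuous for all square integrable $f$ and $h$. This follows by approximating $f$ and $h$ in mean square. By the characterisation theorems of L\'evy and Watanabe, such a law belongs to $\bJ$ if and only if $\beta$, $\bar V$ and $\tilde N_1((0,\cdot\,]\times\Gamma)$, for $\nu_1(\Gamma)<\infty$, are martingales in the joint filtration. These conditions say that certain functionals of the above form vanish. Thus $\bJ$ is a closed set of probability measures, and hence it is Polish.

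Let $(Y,\beta)$ represent an element of $\bJ$, with a filtration $(\cG_t)$. We approximate it in three steps. We use the following fact \cite[Theorem II.7.1$'$]{IW}: a continuous martingale with bracket $\int\Sigma\Sigma^*dt$ is the integral of $\Sigma$ against a Wiener process on the product of the given space with a Wiener space.

\emph{Step 1.} The matrix $C=d\langle\beta,\bar V\rangle/dt$ is a contraction, and
$$
d\beta=C\,d\bar V+(I-CC^*)^{1/2}\,dW'
$$
for a Wiener process $(\bar V,W')$. The right-hand side defines a Wiener process for every predictable process $C$ of contractions, and it is continuous in $C$ in mean square. By the singular value decomposition, every contraction is a convex combination of orthogonal matrices. So we may assume that $C=q^{-1}\sum_{j=1}^qO^j$, where the $O^j$ are $\cG_t$-step processes with finitely many orthogonal values, equal to $I$ on the first interval $[0,t_1]$ of the partition. Applying the above fact to $(\bar V,\beta)$, we get a $qd'$-dimensional Wiener process $\mathbf V=(V^{(1)},\dots,V^{(q)})$ such that
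\begin{equation}\label{split}
\bar V=q^{-1/2}\sum_jV^{(j)},\qquad \beta=q^{-1/2}\sum_j\int O^j\,dV^{(j)}.
\end{equation}
By Lemma \ref{copies}(iii), the process $R=(V^{(j)}-q^{-1/2}\bar V)_{j\le q}$ is independent of $Y$.

\emph{Step 2.} Let $\mathbf O_i$ be the value of $(O^1,\dots,O^q)$ on $(t_i,t_{i+1}]$. By Lemma \ref{copies}(iii), the conditional law of $(\mathbf O_1,\dots,\mathbf O_i)$ given $(Y,\mathbf V)$ depends only on the paths up to $t_i$. Take an independent scalar Wiener process $R^0$, and produce independent uniform variables from $R^0_{t_1}$. With their help we sample $\mathbf O_1,\mathbf O_2,\dots$ successively from these conditional laws. Thus, without changing the law of $(Y,\beta)$, we may assume that
$$
\mathbf O_i=o_i(Y,R,R^0),
$$
where $o_i$ is a finitely valued Borel function of the paths up to $t_i$. The Borel sets with a null boundary form an algebra generating the Borel $\sigma$-algebra. Therefore, after a change on an event of small probability, we may also assume that each $o_i$ is almost surely continuous.

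\emph{Step 3.} Set
$$
f^{n,j}_s=\sqrt q\,\big({\bf1}_{\lfloor ns\rfloor\equiv j\ (\mathrm{mod}\ q)}-q^{-1}\big),\qquad
f^{n,0}_s=(-1)^{\lfloor2ns\rfloor},
$$
and let $R^n=(\int f^{n,j}d\bar V)_{1\le j\le q}$ and $R^{n,0}=\int f^{n,0}d\bar V^1$. We claim that $(Y,R^n,R^{n,0})\to(Y,R,R^0)$ in law. With $\tilde V$ in place of $\bar V$, and under $Q$, this follows from tightness and the convergence of Gaussian covariances. It persists under $P$ by approximating $\Lambda_T(Y)$ in $L_1$ by bounded continuous functions. Finally, $\int_0^tf^{n,j}\hat B\,ds\to0$ uniformly in $t$, because the $f^{n,j}$ are bounded and tend weakly to zero. This proves the claim.

Now insert $(R^n,R^{n,0})$ for $(R,R^0)$ in the $o_i$ and in \eqref{split}. The resulting process $\beta^n$ equals $\int O^n\,d\bar V$, where $O^n_s$ is the $j$th entry of $o_i(Y,R^n,R^{n,0})$ for $s\in(t_i,t_{i+1}]$ with $\lfloor ns\rfloor\equiv j$. So the law of $(Y,\beta^n)$ belongs to $\bJ_0$. It converges to the law of $(Y,\beta)$ by the claim, Lemma \ref{lusin}(ii) for the map $Y\mapsto(Y,\bar V)$, and the continuous mapping theorem.
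\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec criterion}

Clearly (iii) implies (i). Assume (i). Then $Y=F(\beta,H)$ for a Borel map $F$, and by Lemma \ref{copies}(ii) we have $d\beta=O(Y)\,d\bar V$ with orthogonal $O$. Take an independent Wiener process $W'$ and set
$$
\beta'=\varrho\beta+(1-\varrho^2)^{1/2}W',\qquad Y'=F(\beta',H).
$$
Then $d\bar V'=O(Y')^*d\beta'$. So $Y$ and $Y'$ are copies with respect to the filtration of $(\beta,W',H)$, and $d\langle\bar V',\bar V\rangle/dt$ has norm $\varrho$. By Lemma \ref{lusin}(i), $Y'\to Y$ in probability as $\varrho\uparrow1$. This proves (ii).

Assume now (ii). For $\ve>0$ let $\mathcal U_\ve$ and $\mathcal U'_\ve$ be the sets of laws in $\bJ$ under which
$$
\E\big(1\wedge\sup\nolimits_t|\tilde V_t-F_t(\beta,H)|\big)<\ve
\quad\text{and}\quad
\E\big(1\wedge\sup\nolimits_t|\beta_t-F_t(Y)|\big)<\ve,
$$
respectively, for some Borel map $F$ into $C([0,T];\bR^{d'})$. The law of $Y$ and the law of $(\beta,H)$ are the same throughout $\bJ$. Hence both sets are open by Lemma \ref{lusin}(ii). The set $\mathcal U'_\ve$ contains $\bJ_0$, so it is dense.

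We show that $\mathcal U_\ve$ is dense too. By Lemma \ref{dense} it suffices to approximate the law of $(Y,\beta(Y))$, where $\beta(Y)=\int O(Y)\,d\bar V$ for a step process $O$. By (ii) and Lemma \ref{lusin}(i), there are copies $Y,Y'$ as in Definition \ref{def copy} for which both $Y-Y'$ and $\beta(Y)-\beta(Y')$ are as small in probability as we wish. We fix them, and so we fix $\varrho<1$. Put $C=d\langle\bar V',\bar V\rangle/dt$.

For $\delta>0$ choose a bounded step functional $g$ such that the event
$$
A=\Big\{\int_0^T|\hat B_t(Y')-g_t(Y')|^2\,dt<\delta\Big\}
$$
has probability at least $1-\delta$. Let $u=\hat B(Y')-g(Y')$ until $\int|u|^2dt$ reaches $\delta$, and let $u=0$ afterwards. Define
$$
M_t=-\int_0^tu_s^*(I-C_sC_s^*)^{-1}(d\bar V'_s-C_s\,d\bar V_s),\qquad
dP'=e^{M_T-\langle M\rangle_T/2}\,dP.
$$
Then
$$
\langle M,\bar V\rangle=0,\qquad d\langle M,\bar V'\rangle=-u\,dt,\qquad
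\langle M\rangle_T\le\delta/(1-\varrho^2).
$$
Consequently, under $P'$ the process $Y$ is still a copy, and $W'=\bar V'+\int u\,dt$ is a Wiener process. Moreover, $P'\to P$ in total variation as $\delta\to0$.

Since $g$ is a step functional, the equation $Y''=H+W'+\int g(Y'')\,dt$ has a unique solution, obtained by recursion. Set $\beta''=\int O(Y'')\,dW'$. The $P'$-law of $(Y,\beta'')$ belongs to $\bJ$. We can also solve
$$
dY''=dH+O(Y'')^*\,d\beta''+g(Y'')\,dt
$$
by recursion, so $Y''$ is a Borel function of $(\beta'',H)$. On $A$ we have $Y''=Y'$ and $\sup_t|\beta''_t-\beta_t(Y')|\le(T\delta)^{1/2}$. Therefore, if the coupling is close enough and $\delta$ is then small enough, the $P'$-law of $(Y,\beta'')$ lies in $\mathcal U_\ve$ and in any prescribed neighbourhood of the law of $(Y,\beta(Y))$.

By Baire's theorem, $\bigcap_n(\mathcal U_{1/n}\cap\mathcal U'_{1/n})$ is dense in $\bJ$. The functional $\E|\beta_T-\bar V_T|^2=2d'T-2\E\beta^k_T\bar V^k_T$ is continuous on $\bJ$ and vanishes at the law of $(Y,\bar V)$. So we can choose a law in this intersection with $\E|\beta_T-\bar V_T|^2<\ve$. Under this law $\beta$ is a Borel function of $Y$, and $Y$ is a Borel function of $(\beta,H)$.

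By Lemma \ref{copies}(iii), $\beta_t=\E(\beta_t|Y)$ is $\cF^Y_t$-measurable. The increments of $(\beta,H)$ after $t$ are independent of $\cF^{Y,\beta}_t$, and hence $Y_t$ is $\cF^{\beta,H}_t$-measurable. This is \eqref{goal}. Since $\beta$ is a function of $Y$, it can be transferred to the original probability space. Finally, Lemma \ref{copies}(ii) gives $\beta=\int O\,d\bar V$ with $OO^*=I$, and
$$
\E\int_0^T|O_t-I|^2\,dt=\E|\beta_T-\bar V_T|^2<\ve.
$$
This proves (iii). \qed

\section{A coupling of two filters}\label{sec coupling}

Let $\bV\subset\bH\subset\bV^*$ be a Gelfand triple of separable Hilbert spaces. We write $\|\cdot\|$ for the norm of $\bV$, and $|\cdot|$ for the norms of $\bH$, $\bH^{d'}$ and $L_2(\nu_1;\bH)$. We use the It\^o formula of Gy\"ongy and Krylov \cite{GK} in the following form. Suppose that $z_t=z_0+\int_0^tz^*_s\,ds+m_t$, where $z_0\in\bH$, the adapted processes $z$ and $z^*$ have paths in $L_2([0,T];\bV)$ and $L_2([0,T];\bV^*)$, and $m$ is a locally square integrable cadlag martingale in $\bH$. Then $z$ is cadlag in $\bH$ and
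\begin{equation}\label{ito}
d|z_t|^2=2\langle z^*_t,z_t\rangle\,dt+2(z_{t-},dm_t)_{\bH}+d[m]_t.
\end{equation}

Consider linear operators
$$
A:\bV\to\bV^*,\quad M:\bV\to\bH^{d'},\quad G:\bV\to L_2(\nu_1;\bH),\quad l=(l^0,\dots,l^{d'}):\bV\to\bR^{1+d'}.
$$
They depend on $t$, on $y\in\bR^{d'}$ and on the path of $H$. We assume that they are strongly measurable in these variables and predictable in $(t,H)$.

\begin{proposition}\label{coupling}
Suppose that for a constant $L$ the norms of these operators are at most $L$ and
\begin{equation}\label{coercive}
2\langle Av,v\rangle+|Mv|^2+|Gv|^2\le-L^{-1}\|v\|^2+L|v|^2,\qquad v\in\bV.
\end{equation}
Suppose that there is an $\cF^Y_t$-adapted $\bV$-valued process $v$ with $\sup_t\|v_t\|<\infty$ almost surely, such that, with the operators evaluated at $y=Y_{t-}$,
\begin{equation}\label{abstract}
dv_t=Av_t\,dt+M^kv_t\,d\tilde V^k_t+\int_{\frZ_1}Gv_{t-}(\frz)\,\tilde N_1(d\frz,dt),
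\end{equation}
\begin{equation}\label{output}
l^0v_t=\Lambda_t,\qquad l^kv_t=\Lambda_t\hat B^k_t\quad(1\le k\le d')\qquad P\otimes dt\text{-a.e.}
\end{equation}
Then the observation is cosy.
\end{proposition}

\begin{proof}
\emph{Step 1. The coupling.} For $r\in(0,1)$ and $x\in\bR^{d'}$ set
$$
C(x)=(1-r^2)\big(I-{\bf1}_{|x|>r}\,xx^*/|x|^2\big).
$$
The matrix $\left(\begin{smallmatrix}I&C\\C&I\end{smallmatrix}\right)$ is bounded, Borel and uniformly positive definite. Stochastic equations with such diffusion matrices have weak solutions \cite[Theorem 2.6.1]{K80}. Thus there are two Wiener processes $\tilde V,\tilde V'$ with respect to one filtration such that $d\langle\tilde V',\tilde V\rangle=C(\tilde V-\tilde V')\,dt$. Add an independent $H$, and put $Y=H+\tilde V$ and $Y'=H+\tilde V'$. By the nondegeneracy, a Girsanov transformation gives $(\tilde V,\tilde V')$ the bounded drift $(\hat B(Y),\hat B(Y'))$. We work under the transformed measure. Then $Y$ and $Y'$ are copies as in Definition \ref{def copy}, with $\varrho=1-r^2$.

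It remains to show that $\Theta=Y-Y'$ tends to zero uniformly, in probability, as $r\to0$. A prime indicates that a functional is evaluated at $Y'$. Put
$$
z=v-v',\qquad \chi={\bf1}_{|\Theta|>r}.
$$
We have $\Theta_0=0$ and $z_0=0$. The process $\Theta$ is continuous, it has drift $\hat B-\hat B'$, and
\begin{equation}\label{bracket}
d\langle\Theta\rangle/dt=2r^2I+2(1-r^2)\chi\,\Theta\Theta^*/|\Theta|^2.
\end{equation}
Fix $n$ and let
$$
\tau=T\wedge\inf\{t:\|v_t\|+\|v'_t\|+\Lambda_t^{-1}>n\}.
$$
The laws of $Y$ and $Y'$ do not depend on $r$, so $P(\tau<T)\to0$ as $n\to\infty$, uniformly in $r$. The estimates below are for $t<\tau$. Their constants may depend on $n$, but not on $r$.

\emph{Step 2. The error due to the discontinuity in $y$.} Write $\mathbf T=(A,M,G,l)$. Let $e_t$ be the norm of $(\mathbf T_t(Y_t)-\mathbf T_t(Y'_t))v'_t$, and let $f=r+(1-\chi)e$. Then $e\le N$, and hence $e\le N\chi+f$. We claim that
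\begin{equation}\label{small}
\lim_{r\to0}\E\int_0^\tau f_t^2\,dt=0.
\end{equation}
Fix $t$. For a fixed $u\in\bV$, Lemma \ref{lusin}(i), applied to $(H,Y_t)$ and $(H,Y'_t)$, shows that $(1-\chi_t)(\mathbf T_t(Y_t)-\mathbf T_t(Y'_t))u\to0$ in probability. The law of $v'_t$ on $\bV$ does not depend on $r$. So, with probability close to one, $v'_t$ is close to a fixed finite subset of $\bV$. As the operators are uniformly bounded, it follows that $(1-\chi_t)e_t\to0$ in probability. Dominated convergence gives \eqref{small}.

\emph{Step 3. The energy inequality.} By \eqref{output},
$$
\Lambda(\hat B^k-\hat B'^k)=(l^kv-l'^kv')-\hat B'^k(l^0v-l'^0v'),
$$
and therefore
\begin{equation}\label{drifts}
|\hat B-\hat B'|\le N(\|z\|+\chi+f).
\end{equation}
Equation \eqref{abstract} holds for both copies, with the same $N_1$. Subtracting, we get
\begin{align*}
dz={}&\big(Az+(A-A')v'\big)\,dt+\big(M^kz+(M^k-M'^k)v'\big)\,d\tilde V^k+M'^kv'\,d\Theta^k\\
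&+\int_{\frZ_1}\big(Gz_-+(G-G')v'_-\big)\,\tilde N_1(d\frz,dt).
\end{align*}
We apply \eqref{ito}, using $d\tilde V=d\bar V+\hat B\,dt$, \eqref{bracket} and \eqref{drifts}. The drift of $|z|^2$ is at most
$$
2\langle Az,z\rangle+|Mz|^2+|Gz|^2+N(|z|+\chi+f)(\|z\|+\chi+f).
$$
The drift of $|\Theta|^2$ is at most $N|\Theta|(\|z\|+\chi+f)+N(\chi+f^2)$. For $\ve\ge r$ put
$$
R=(\ve^2+|\Theta|^2+|z|^2)^{1/2}.
$$
By \eqref{coercive} and Young's inequality,
\begin{equation}\label{energy}
dR^2\le\big(-\tfrac1{2L}\|z\|^2+NR^2+N\chi+Nf^2\big)\,dt+dm.
\end{equation}
Here and below $m$ denotes a local martingale, which may change from line to line. The bracket of the continuous martingale part of $R^2$ has density at most $NR^2$. Hence, by It\^o's formula and the concavity of the square root,
\begin{equation}\label{root}
dR\le(2R_-)^{-1}dR^2,\qquad d\langle R^c\rangle\le N\,dt.
\end{equation}

\emph{Step 4. The logarithmic functional.} The term $N\chi$ in \eqref{energy} is not small. We compensate it by the radial noise of $\Theta$, which is present exactly when $\chi=1$. Take $\psi_1\in C^2(\bR^{d'})$ with $\psi_1(x)=|x|$ for $|x|\ge1$ and $0\le\psi_1\le1$ in the unit ball, and set $\psi(x)=r\psi_1(x/r)$. Then $|D\psi|\le N$ and $|D^2\psi|\le N/r$, and $D^2\psi(x)x=0$ for $|x|>r$. By \eqref{bracket} and \eqref{drifts},
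\begin{equation}\label{psi}
d\psi(\Theta)\le N(\|z\|+\chi+f)\,dt+dm,\qquad d\langle\psi(\Theta)\rangle\ge2\chi\,dt.
\end{equation}
For a constant $a\ge1$ set $S=R+a\psi(\Theta)$. Since $r\le\ve$, we have $\ve\le R\le S\le(1+a)R$. By \eqref{root} and \eqref{psi}, $d\langle S^c\rangle\ge(a^2-N)\chi\,dt$. The concavity of the logarithm gives
$$
d\log S\le S_-^{-1}\,dS-\tfrac12S^{-2}\,d\langle S^c\rangle .
$$
Combining this with \eqref{energy}--\eqref{psi}, we obtain $d\log S\le\Gamma\,dt+dm$, where
$$
\Gamma=N+\frac{Nf^2}{\ve^2}-\frac{\|z\|^2}{4LS^2}+\frac{aN(\|z\|+\chi+f)}{S}
+\Big(N(1+a)-\frac{a^2}2\Big)\frac{\chi}{S^2}
$$
and $N$ does not depend on $a$, $\ve$ or $r$. Fix $a$ so large that the coefficient of $\chi/S^2$ is at most $-1$. Then the negative quadratic terms absorb the terms linear in $\|z\|/S$ and $\chi/S$. Thus $\Gamma\le N'(1+f^2/\ve^2)$, with $N'$ independent of $\ve$ and $r$.

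The process $\log(S/\ve)$ is nonnegative, and its initial value is at most $\log(1+a)$. Let $\delta>\ve$, and stop at $\tau$ or when $|\Theta|$ reaches $\delta$. By localisation and Fatou's lemma,
$$
P\big(\sup\nolimits_{t\le\tau}|\Theta_t|\ge\delta\big)\log\frac\delta\ve
\le\log(1+a)+N'T+\frac{N'}{\ve^2}\,\E\int_0^\tau f_t^2\,dt.
$$
We let first $r\to0$, using \eqref{small}, then $\ve\to0$, and finally $n\to\infty$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

By Theorem \ref{criterion} it suffices to verify the conditions of Proposition \ref{coupling}.

Suppose first that Assumption \ref{A2} holds. Only laws matter, so we may assume that $X_0$ is a Borel function of $Y_0$ and of an independent uniform variable $U$. Under $Q$ the element $\theta=(U,W,N_0)$ is independent of $Y$. Let $\mathfrak m$ be its law. We can write $X_{t-}=x_t(\theta,H)$ with a predictable functional $x$. Take $\bV=\bH=L_2(\mathfrak m)$, $A=0$ and $G=0$. Let $M^k$ be the multiplication by $B^k(t,x_t(\cdot,H),y)$, and set
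$$
l^0v=\int v\,d\mathfrak m,\qquad l^kv=\int M^kv\,d\mathfrak m .
$$
These operators are bounded, so \eqref{coercive} holds for large $L$, and \eqref{abstract} has a continuous solution with $v_0=1$. Since $d\gamma_t^{-1}=\gamma_t^{-1}B^k(t,Z_t)\,d\tilde V^k_t$, we have $v_t(\theta)=\gamma_t^{-1}$. Now \eqref{output} follows from the independence of $\theta$ and $Y$ and from Bayes' formula.

In the rest of the section Assumption \ref{A1} holds. For fixed $(t,y,\frz)$ define
$$
\cL=a^{ij}D_{ij}+b^iD_i,\quad 2a=\sigma\sigma^*+\rho\rho^*,\qquad \cM^k=\rho^{ik}D_i+B^k,
$$
$$
\cT\vp(x)=\vp(x+\zeta(x)),\quad \cI=\cT-1,\quad \cJ=\cI-\zeta^iD_i,\quad
\cA=\cL+\int_{\frZ}\cJ\,\nu(d\frz).
$$
By \cite[Theorem 2.1]{GG} there is a weakly cadlag process $\mu$ of finite measures such that $\mu_t(\vp)=\E_Q(\gamma_t^{-1}\vp(X_t)|\cF^Y_t)$ and, for $\vp\in C^2_b(\bR^d)$,
\begin{equation}\label{zakai}
d\mu_t(\vp)=\mu_t(\cA\vp)\,dt+\mu_t(\cM^k\vp)\,d\tilde V^k_t
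+\int_{\frZ_1}\mu_{t-}(\cI\vp)\,\tilde N_1(d\frz,dt),
\end{equation}
where the operators are evaluated at $y=Y_{t-}$.

We use the weights
$$
w_\infty(x)=(1+|x|^2)^{\alpha/2},\qquad w_n(x)=w_\infty(x)(1+|x|^2/n)^{-\alpha/2},\quad n\ge1.
$$
Let $w$ be any of them, and write $\mathcal K_w\vp=w^{-1}\mathcal K(w\vp)$ for an operator $\mathcal K$. The first and second derivatives of $\log w$ are bounded uniformly in $n$. Hence $\cL_w$ and $\cM^k_w$ have the same leading terms as $\cL$ and $\cM^k$, and their other coefficients are uniformly bounded. Moreover,
\begin{equation}\label{conj}
\cI_w=\cI+q\cT,\quad \cJ_w=\cJ+q\cI+p,\qquad
|q|+\Lip q\le N\bar\zeta,\quad|p|\le N\bar\zeta^2,
\end{equation}
where $q=\cI w/w$ and $p=\cJ w/w$. By Assumption \ref{A1}(ii) and a change of variables,
\begin{equation}\label{large}
\|\cT\vp\|\le N\|\vp\|,\qquad\|D\cT\vp\|\le N\|D\vp\|.
\end{equation}
If $\bar\zeta\le1/2$, then the maps $x\mapsto x+\vartheta\zeta(x)$, $\vartheta\in[0,1]$, are uniformly bi-Lipschitz bijections, and Taylor's formula gives
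\begin{equation}\label{taylor}
\|\cI\vp\|\le N\bar\zeta\|D\vp\|,\qquad\|\cJ\vp\|\le N\bar\zeta^2\|D^2\vp\|.
\end{equation}

The next lemma is proved by the Gaussian smoothing method of \cite{KX} and \cite{DGG}. The nondegeneracy allows us to dispense with the regularity of $b$ and $B$ assumed there.

\begin{lemma}\label{density}
Almost surely, $w_\infty\mu_t$ has a density $v_t$ for every $t$, and $\sup_t\|v_t\|<\infty$.
\end{lemma}

\begin{proof}
Let $k_\ve$ be the centred Gaussian density with covariance $\ve I$, and let a superscript $(\ve)$ denote convolution with $k_\ve$. For a finite nonnegative measure $m$ put $u=m^\ep$. We claim that
\begin{equation}\label{mollified}
2m(\cA_wu^\ep)+\sum_k\|(\cM^{k*}_wm)^\ep\|^2+\int_{\frZ_1}\|(\cI_w^*m)^\ep\|^2\,d\nu\le N\|u\|^2,
\end{equation}
with $N$ independent of $m,\ve,w,t$ and $y$.

Note that $\|m^{(c\ve)}\|\le\|u\|$ for $c\ge1$, and that $|x||Dk_\ve(x)|\le Nk_{2\ve}(x)$. Hence for bounded $f$, which is also Lipschitz in the second estimate,
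\begin{equation}\label{commutator}
\|(fm)^\ep\|\le\sup|f|\,\|u\|,\qquad\|D_i(fm)^\ep-fD_iu\|\le N\Lip f\,\|u\|.
\end{equation}
We have $m(a^{ij}D_{ij}u^\ep)=-(D_j(a^{ij}m)^\ep,D_iu)$. So the contribution of $\cL_w$ and $\cM_w$ to \eqref{mollified} is at most
\begin{multline}\label{local}
-2(a^{ij}D_ju,D_iu)+\sum_k\|\rho^{ik}D_iu\|^2+N\|u\|\|u\|_{H^1}\\
\le-\kappa\|Du\|^2+N\|u\|\|u\|_{H^1}.
\end{multline}

For the jumps put $E(\frz)=|m(\cJ_wu^\ep)|+\|(\cI^*_wm)^\ep\|^2$. The lower bound in Assumption \ref{A1}(ii) gives
$$
\|(\cT^*m)^\ep\|^2\le\iint k_{2\ve}(\kappa(x-x'))\,m(dx)m(dx')\le\kappa^{-d}\|u\|^2.
$$
With \eqref{conj} and \eqref{commutator} this yields $E(\frz)\le N\|u\|\|u\|_{H^1}$ for every $\frz$.

Now let $\bar\zeta(\frz)\le1/2$. Put $h(x)=x+\vartheta\zeta(x)$ and $\cI_\vartheta\vp=\vp\circ h-\vp$. By the mean value theorem,
$$
|k_\ve(h(x)-h(x'))-k_\ve(x-x')|\le N\bar\zeta\,k_{8\ve}(x-x').
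$$
Thus $(\cI^*_\vartheta(fm))^\ep\circ h$ differs from $-\cI_\vartheta((fm)^\ep)$ by at most $N\bar\zeta\sup|f|\,m^{(8\ve)}$. Using \eqref{commutator}, and \eqref{taylor} for $\vartheta\zeta$, we get
$$
\|(\cI^*_\vartheta(fm))^\ep\|\le N\bar\zeta\,(\sup|f|+\Lip f)\|u\|_{H^1}.
$$
We apply this with $f=1$, $f=q$ and $f=\zeta^i$, noting that $\cJ=\int_0^1\zeta^i\cI_\vartheta D_i\,d\vartheta$. By \eqref{conj} it follows that $E(\frz)\le N\bar\zeta^2\|u\|^2_{H^1}$. Consequently, for $\delta\in(0,1/2]$,
$$
\int_\frZ E\,d\nu\le N\|u\|_{H^1}^2\int_{\bar\zeta\le\delta}\bar\zeta^2\,d\nu
+N\nu(\bar\zeta>\delta)\|u\|\|u\|_{H^1}.
$$
For small $\delta$, this and \eqref{local} give \eqref{mollified} by Young's inequality.

Take $n<\infty$ and $u_t=(w_n\mu_t)^\ep$, and apply \eqref{zakai} to $\vp=w_nk_\ve(x-\cdot)$. As functions of $x$, the integrands have $L_2$-norms at most $N(n,\ve)\sup_t\mu_t({\bf1})$, with an extra factor $\bar\zeta$ in the Poisson integral. So we obtain an equation in $L_2$. By It\^o's formula and \eqref{mollified}, $e^{-Nt}\|u_t\|^2$ is a nonnegative local supermartingale under $Q$. Hence
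$$
Q\big(\sup\nolimits_t\|u_t\|>c\big)\le\E_Q\big(1\wedge c^{-2}e^{NT}\|w_\infty\pi_0\|^2\big),\qquad c>0.
$$
The norm $\|u_t\|$ increases as $\ve\downarrow0$ and $n\uparrow\infty$. Its supremum over $t,\ve$ and $n$ is therefore almost surely finite. The lemma follows by weak compactness in $L_2$.
\end{proof}

For $\lambda\ge1$ equip $H^1$ with the norm $|\vp|_1=(\lambda\|\vp\|^2+\|D\vp\|^2)^{1/2}$. Let $\bH=H^{-1}$ carry the dual norm $|\cdot|$, and take $\bV=L_2$, so that $\bV^*=H^{-2}$. With $w=w_\infty$ set
$$
A=\cA_w^*,\quad M^k=\cM_w^{k*},\quad G=\cI_w^*,\qquad l^0v=(v,1/w),\quad l^kv=(v,B^k/w).
$$

\begin{lemma}\label{coercivity}
For sufficiently large $\lambda$ these operators are bounded uniformly in $(t,y)$ and satisfy \eqref{coercive}.
\end{lemma}

\begin{proof}
The boundedness follows from \eqref{conj}--\eqref{taylor} and from $1/w\in L_2$. In what follows $N$ does not depend on $\lambda$. For $v\in L_2$ let $\phi=(\lambda-\Delta)^{-1}v$. Then
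$$
\langle Av,v\rangle=(v,\cA_w\phi),\qquad|v|=|\phi|_1,\qquad
\|v\|^2=\lambda|v|^2+\sum_i|D_i\phi|_1^2.
$$
In particular, $|v|\le\lambda^{-1/2}\|v\|$ for all $v\in L_2$. Write $[\psi,\vp]_f=\lambda(f\psi,\vp)+(fD_l\psi,D_l\vp)$. For bounded Lipschitz $f$ and $\vp\in H^1$, integration by parts gives
$$
\big|(v,fD_i\vp)+[D_i\phi,\vp]_f\big|\le N\Lip f\,|v|\,|\vp|_1 .
$$
We use this first with $f=a^{ij}$ and $\vp=D_j\phi$, and then with $f=\rho^{ik}$ and an arbitrary $\vp$. We get
$$
2(v,\cL_w\phi)\le-2[D_i\phi,D_j\phi]_{a^{ij}}+N\lambda^{-1/2}\|v\|^2
$$
and, for each fixed $k$,
$$
|M^kv|\le\big([D_i\phi,D_j\phi]_{\rho^{ik}\rho^{jk}}\big)^{1/2}+N\lambda^{-1/2}\|v\|.
$$
Since $2a-\rho\rho^*\ge\kappa I$, it follows that
$$
2(v,\cL_w\phi)+|Mv|^2\le-\kappa\|v\|^2+\kappa\lambda|v|^2+N\lambda^{-1/2}\|v\|^2.
$$
Next, by \eqref{conj} and \eqref{large}, we have $\|\cJ_w\vp\|+|\cI_w\vp|_1\le N|\vp|_1$. Hence for every $\frz$
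$$
|(v,\cJ_w\phi)|+|\cI_w^*v|^2\le N\lambda^{-1/2}\|v\|^2.
$$
If $\bar\zeta\le1/2$, then by \eqref{conj} and \eqref{taylor} the left-hand side is also at most $N\bar\zeta^2\|v\|^2$. Thus the left-hand side of \eqref{coercive} does not exceed
$$
\kappa\lambda|v|^2+\Big(-\kappa+N\int_{\bar\zeta\le\delta}\bar\zeta^2\,d\nu
+N\lambda^{-1/2}\big(1+\nu(\bar\zeta>\delta)\big)\Big)\|v\|^2.
$$
It remains to choose first $\delta$ small and then $\lambda$ large.
\end{proof}

Equation \eqref{zakai} with the test functions $w_\infty\vp$, $\vp\in C_0^\infty$, shows that the process $v$ of Lemma \ref{density} satisfies \eqref{abstract}. Bayes' formula gives $\mu_t({\bf1})=\Lambda_t$ and $\mu_t(B(t,\cdot,Y_t))=\Lambda_t\hat B_t$, which is \eqref{output}. So Proposition \ref{coupling} applies, and Theorem \ref{main} is proved. \qed

\section{Proofs of Theorems \ref{rotation} and \ref{none}}\label{sec examples}

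As in \cite{T75}, \cite{DFST} and \cite{ES2}, both examples are built from time blocks which accumulate at zero. We show that a discrepancy between two copies passes from each block to the next, and we confront this with the following observation.

\begin{lemma}\label{resample}
Let $H=0$, and let $Y=F(\beta)$ be a copy with respect to the natural filtration of a Wiener process $\beta$. For $s>0$ let $\beta'$ follow an independent Wiener process up to time $s$ and have the increments of $\beta$ afterwards. Then $Y$ and $Y'=F(\beta')$ are copies with respect to $\cG_t=\cF^{\beta,\beta'}_t$. Their restrictions to $[0,s]$ are independent, and $Y'\to Y$ uniformly, in probability, as $s\to0$.
\end{lemma}

\begin{proof}
The processes $\bar V$ and $\bar V'$ are stochastic integrals against $\beta$ and $\beta'$, each of which is a $\cG_t$-Wiener process. This gives the first assertion. The independence is clear, and the convergence follows from Lemma \ref{lusin}(i).
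\end{proof}

\begin{proof}[Proof of Theorem \ref{rotation}]
Let $X_0$ be uniform on $[-2,-1]\cup[1,2]$. Put $s_1=1/16$, $s_{n+1}=s_n^6$ and $k_n=s_n^{-14}$. Define $B(t,x,y)=\sign(x)\,g(t,y^1)$, where
$$
g(t,y^1)=\begin{cases}
\big(0,\cos(k_nty^1),\sin(k_nty^1)\big)&\text{if }t\in(s_{n+1},s_n/2],\ n\ge1,\\
(1,0,0)&\text{otherwise.}
\end{cases}
$$
Assumptions \ref{A1} and \ref{A2} hold, and the system is solved explicitly, first for $Y^1$ and then for $Y^2,Y^3$.

Let $p_t=\E(\sign X_t|\cF^Y_t)$ and $L_t=\int_0^tg\,dY$. Then $\hat B=pg$ and $dL=p\,dt+g\,d\bar V$. If $\sign X_t$ were replaced by $\sign X_0$ in the model, Bayes' formula would give $p_t=\tanh L_t$. The two models agree up to time $t$ outside an event of probability at most $P(\sup_{s\le t}|W_s|\ge1)\le Nt^3$. So $|\E f(Y)(\sign X_t-\tanh L_t)|\le Nt^3$ for every function $f$ of the path up to $t$ with $|f|\le1$. That is,
\begin{equation}\label{tanh}
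\E|p_t-\tanh L_t|\le Nt^3.
\end{equation}

Suppose that $Y$ is adapted to $(\cF^{\bar V}_t)$. We apply Lemma \ref{resample} with $\beta=\bar V$ and $s=s_j$. Set $\Theta=Y^1-Y'^1$ and $E_n=\{|\Theta_{s_n}|\ge s_n^2\}$. The variable $\Theta_{s_j}$ is within $2s_j$ of a Gaussian variable with variance $2s_j$. Hence $P(E_j^c)\le Ns_j^{1/2}$.

Let $n<j$. On $(s_{n+1},s_n/2]$ the process $\Theta$ is constant. So, given $\cG_{s_{n+1}}$, the integral of $(g-g')\,d\bar V$ over this interval is Gaussian, and on $E_{n+1}$ its variance is
$$
\int_{s_{n+1}}^{s_n/2}\big(2-2\cos(k_nt\Theta)\big)\,dt\ge s_n-2s_n^6-4s_n^2\ge s_n/2.
$$
The drift changes $L-L'$ by at most $s_n$ on this interval. Therefore, on $E_{n+1}$ and outside an event of probability $Ns_n^{1/2}$, we have $|L-L'|\ge20s_n$ at time $s_n/2$. By \eqref{tanh} and the inequalities of Markov and Doob, outside another event of probability $Ns_n$ we have
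$$
|\Theta_{s_{n+1}}|\le s_n^2,\qquad\sup_{t\le s_n}(|L_t|+|L'_t|)\le1,
$$
$$
\int_0^{s_n}\big(|p_t-\tanh L_t|+|p'_t-\tanh L'_t|\big)\,dt\le s_n^2.
$$
On $(s_n/2,s_n]$ we have $d\Theta=d(L-L')=(p-p')\,dt$. Off the exceptional events, $L-L'$ therefore keeps its sign there, and $|L-L'|\ge19s_n$. The derivative of $\tanh$ exceeds $2/5$ on $[-1,1]$, so
$$
|\Theta_{s_n}|\ge\tfrac25\cdot19s_n\cdot\tfrac12s_n-2s_n^2\ge s_n^2.
$$
Thus $P(E_{n+1}\setminus E_n)\le Ns_n^{1/2}$, and $P(E_n^c)\le N\sum_{i\ge n}s_i^{1/2}$ for all $j>n$. For a sufficiently large fixed $n$ this contradicts the convergence $Y'\to Y$ as $j\to\infty$.
\end{proof}

For the last theorem set
$$
\ve_n=2^{-n},\quad t_n=\ve_n^4,\quad r_n=\ve_n^3t_n/4,\quad I_n=[t_n,2t_n],\quad J_n=[2t_n,3t_n].
$$
The path on $I_n$ will select a time slot in $J_n$, and the noise in this slot will determine the drift on $I_{n-1}$. The noises in different slots are independent under every coupling. The next lemma provides the selection.

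\begin{lemma}\label{code}
For each $n$ there are an integer $M_n$, a Borel set $G_n\subset C([0,1])$ of paths bounded by $M_n$, and a nonnegative $F_n\in C_0^\infty(\bR^2)$ vanishing for $t\notin I_n$, with the following properties.
\begin{enumerate}
\item[(i)] $P(Y\notin G_n)\le\ve_n$ whenever $Y$ is a Wiener process plus the integral of an adapted drift bounded by $1$.
\item[(ii)] The functional $c_n(y)=\int F_n(t,y_t)\,dt$ takes values in $[0,M_n]$. If $y,y'\in G_n$ and $\sup_{I_n}|y-y'|\ge r_n$, then $|c_n(y)-c_n(y')|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem and the Cauchy--Schwarz inequality, (i) holds if the Wiener measure of $G_n$ is close enough to one. Take a compact set of paths with Wiener measure close to one. Choose interior points $s_1,\dots,s_k$ of $I_n$ such that on $I_n$ each of these paths differs by less than $r_n/3$ from its value at the nearest $s_i$. Next choose open intervals $A_0,\dots,A_{q-1}$ with disjoint closures and lengths less than $r_n/3$, and then $h>0$, such that the following has Wiener measure close to one: for each $i$ the path stays in a single $A_l$ during $[s_i,s_i+h]\subset I_n$. Let $G_n$ consist of the paths in the compact set which have this property.

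Take $f\in C_0^\infty(\bR)$ with $0\le f\le q-1$ and $f=l$ on $A_l$, and take smooth probability densities $\vp_i$ supported in $[s_i,s_i+h]$. Put $F_n(t,y)=\sum_iq^{i-1}\vp_i(t)f(y)$. For $y\in G_n$ the number $c_n(y)$ is an integer, whose digits in base $q$ tell which intervals contain $y_{s_1},\dots,y_{s_k}$. This gives (ii) for large $M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
\emph{Step 1. The model.} Take $\phi\in C_0^\infty(0,1)$ with $\int\phi^2\,dt=1$, and set
$$
\phi_n(t,c)=h_n^{-1/2}\phi\big((t-2t_n)/h_n-c\big),\qquad h_n=t_n/(M_n+1).
$$
For $c\in[0,M_n]$ the function $\phi_n(\cdot,c)$ has unit $L_2$-norm and is supported in $J_n$. The supports for $c$ and $c'$ are disjoint if $|c-c'|\ge1$. Let $f_n\in C_0^\infty(\bR)$ be the identity on $[-M_n,M_n]$, let $\Phi$ be the standard normal distribution function, and define
$$
u_n(y)=\Phi\Big(-\int\partial_t\phi_n(t,c_n(y))f_n(y_t)\,dt\Big).
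$$
Finally, take smooth functions $\chi_n$ supported in $I_n$, with $0\le\chi_n\le1$ and $\int\chi_n\,dt\ge t_n/2$.

Let $X_0=(\theta,0,0)$, where $P(\theta=n)=\ve_n$ for $n\ge1$. For $x=(n,x^2,x^3)$ put
$$
b(t,x,y)=\delta_n\big(0,\ F_{n+1}(t,y),\ -\partial_t\phi_{n+1}(t,x^2/\delta_n)f_{n+1}(y)\big),
$$
$$
B(t,x)=\chi_n(t)\Phi(x^3/\delta_n),
$$
where $\delta_n>0$ is so small that $|b|\le1$. We extend these functions to all $x^1$ by cutoff functions with disjoint supports around the integers. Then $b$ and $B$ are bounded and smooth, and $0\le B\le1$. On $\{\theta=n\}$ we have $X^2_t=\delta_nc_{n+1}(Y)$ for $t\ge2t_{n+1}$, and hence
$$
B(t,X_t)=\chi_n(t)u_{n+1}(Y)=:B^{(n)}_t.
$$
Consequently, $\hat B=0$ on $J_n$ and $\hat B=\pi^nB^{(n)}$ on $I_n$, where $\pi^n_t=P(\theta=n|\cF^Y_t)$. By Bayes' formula,
$$
L^n_t:=\log(\pi^n_t/\ve_n)=\int_0^t(B^{(n)}-\hat B)\,d\bar V-\tfrac12\int_0^t(B^{(n)}-\hat B)^2\,ds.
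$$
Therefore $\E\sup_{t\le2t_n}|L^n_t|\le2(2t_n)^{1/2}+t_n\le4\ve_n^2$, and
\begin{equation}\label{posterior}
P\big(\sup\nolimits_{t\le2t_n}|L^n_t|\ge\ve_n\big)\le4\ve_n.
\end{equation}

\emph{Step 2. Different drifts give different paths.} Let $Y,Y'$ be any two copies with respect to a filtration $(\cG_t)$, and put
$$
E_n=\{|u_n(Y)-u_n(Y')|>10\ve_n\}\in\cG_{3t_n}.
$$
Let $\tau$ be the first time in $I_n$ at which $|Y-Y'|\ge r_n$ or $|L^n|\vee|L'^n|\ge\ve_n$, and let $\tau=2t_n$ if there is no such time. Let $e$ be the sign of $u_{n+1}(Y)-u_{n+1}(Y')$. On $[t_n,\tau)$ both $\pi^n/\ve_n$ and $\pi'^n/\ve_n$ are within $2\ve_n$ of $1$. Thus on $E_{n+1}$ we have there
$$
e(\hat B-\hat B')\ge\ve_n(5\ve_n-4\ve_n)\chi_n=\ve_n^2\chi_n.
$$
The increment of $Y-Y'$ over $[t_n,\tau]$ is at most $2r_n$ in absolute value. By optional stopping,
$$
2r_n\ge\E\,{\bf1}_{E_{n+1}}e\int_{t_n}^\tau(\hat B-\hat B')\,dt
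\ge\tfrac12\ve_n^2t_n\,P(E_{n+1},\ \tau=2t_n).
$$
So the last probability is at most $\ve_n$. Together with \eqref{posterior} and Lemma \ref{code} this gives
\begin{equation}\label{codes}
P\big(E_{n+1},\ |c_n(Y)-c_n(Y')|<1\big)\le(1+8+2)\ve_n.
\end{equation}

\emph{Step 3. Different paths give different drifts.} Since $\hat B=0$ on $J_n$, integration by parts shows that on $\{Y\in G_n\}$
$$
u_n(Y)=\Phi(a_n),\qquad\text{where }a_n=\int_{J_n}\phi_n(t,c_n(Y))\,d\bar V_t .
$$
The same holds for $Y'$. Given $\cG_{2t_n}$, each of $a_n$ and $a'_n$ is standard normal. On $\{|c_n(Y)-c_n(Y')|\ge1\}$ they are also conditionally independent, because their integrands have disjoint supports. Two independent uniform variables on $[0,1]$ are within $10\ve_n$ of each other with probability at most $20\ve_n$. Hence \eqref{codes} and Lemma \ref{code}(i) yield
\begin{equation}\label{step}
P(E_{n+1}\setminus E_n)\le(11+2+20)\ve_n=33\ve_n .
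\end{equation}

\emph{Step 4. Conclusion.} Suppose that there is a copy with respect to the natural filtration of a Wiener process. Take $Y,Y'$ from Lemma \ref{resample} with $s=3t_j$, $j>8$. Then $a_j$ and $a'_j$ are independent, so $P(E_j^c)\le22\ve_j$. By \eqref{step},
$$
P(E_8^c)\le33\sum_{n\ge8}\ve_n<\tfrac12
$$
for every such $j$. But $u_8$ is a continuous functional and $Y'\to Y$ as $j\to\infty$, so $P(E_8)\to0$. This contradiction proves the second assertion of the theorem. The first follows from it, because $Y$ is a copy with respect to its own filtration.
\end{proof}

\end{document}
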